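\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\providecommand{\T}{}
\renewcommand{\T}{{\mathbb T^3}}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\numberwithin{equation}{section}

\title[Compressible Navier--Stokes system]{A short proof of global existence for the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$}
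\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hong, Peng and Zhu recently proved that the compressible Navier--Stokes system on the three-dimensional torus, with pressure $\rho^\gamma$ and $\gamma>4/3$, has a global renormalized weak solution for all finite-energy data. We give a short proof of their theorem. The pressure estimate comes from a single convex function of space and time, the semiconcave envelope of a Brenier potential. The effective viscous flux identity is then obtained without Riesz commutators or the div--curl lemma, and one $L^2$ computation shows that the square roots of the approximate densities form a Cauchy sequence.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equations of a viscous isentropic gas on $\T=\R^3/\mathbb Z^3$:
\begin{equation}\label{eq:cns}
\left\{
\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
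&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla P=\Div S.
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho\geq0$ and the velocity $u$. The pressure is $P=\rho^\gamma$, and the stress is
\begin{equation}\label{eq:stress}
S=S(u)=\mu\bigl(\nabla u+(\nabla u)^{\mathsf T}\bigr)+\lambda(\Div u)\Id,
\qquad \mu>0,\quad \lambda+\tfrac23\mu\geq0.
\end{equation}
Throughout, $\nu=2\mu+\lambda>0$, $m=\rho u$ and $Q_T=(0,T)\times\T$.

Global weak solutions with large data were constructed by Lions \cite{Lions} for $\gamma\geq9/5$, and by Feireisl, Novotn\'y and Petzeltov\'a \cite{Feireisl,FNP} for $\gamma>3/2$. These works gain integrability of the pressure by testing the momentum equation with $\nabla\Delta^{-1}\rho^\theta$. When $\gamma\leq3/2$, the energy bounds $\rho u\otimes u$ only in $L^1_x$, and this test fails. Smaller exponents were reached under spherical symmetry by Jiang and Zhang \cite{JZ}, and in two dimensions, down to $\gamma=1$, by Plotnikov and Weigant \cite{PW} and Yu \cite{Yu}.

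For inviscid gases, Serre \cite{Serre} found another source of integrability. The mass and momentum equations say that a nonnegative symmetric space--time tensor is divergence free, and testing it with a Brenier map bounds $\rho^{1/3}P$ in $L^1$. The derivative of a Brenier map is in general only a measure, so it cannot be paired with a viscous stress in $L^2$.

Hong, Peng and Zhu \cite{HPZ} overcame this obstacle and proved existence on $\T$ for $\gamma>4/3$. At each time they solve a barycentric transport problem whose optimal map has a bounded derivative. Liu and Zhang \cite{LZ} then reached $\gamma>9/8$ on $\R^3$. They combine a projected determinant estimate with a covering argument to bound the momentum in a fractional Sobolev space, and pass to the limit with a fractional commutator estimate and Young measures. Our purpose is to prove the theorem of \cite{HPZ} by a much shorter argument. We do not recover the wider range of \cite{LZ}.

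\subsection{Main results}

The initial data are subject to
\begin{equation}\label{eq:data}
\rho_0\geq0,\quad m_0=0\ \text{on }\{\rho_0=0\},\quad
E_0:=\int_\T\Bigl(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\Bigr)dx<\infty,
\end{equation}
with $|m_0|^2/\rho_0=0$ on vacuum. For $0<T\leq\infty$, we say that $\partial_tf+\Div F=h$ holds in $Q_T$ \emph{with initial value} $f_0$ if
\[
\int_{Q_T}(f\partial_t\phi+F\cdot\nabla\phi+h\phi)+\int_\T f_0\,\phi(0,\cdot)=0
\quad\text{for all }\phi\in C_c^\infty([0,T)\times\T).
\]

\begin{definition}\label{def:solution}
A \emph{global finite-energy renormalized weak solution} is a pair $(\rho,u)$ such that $\rho\geq0$,
\[
\rho\in L^\infty(0,T;L^\gamma),\qquad u\in L^2(0,T;H^1),\qquad \sqrt\rho\,u\in L^\infty(0,T;L^2)
\]
for all finite $T$, and the following hold.

(i) The equations \eqref{eq:cns} hold in $Q_\infty$ with initial values $\rho_0$ and $m_0$.

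(ii) If $b\in C^1([0,\infty))$ and $b'(z)=0$ for large $z$, then
\begin{equation}\label{eq:renorm}
\partial_tb(\rho)+\Div(b(\rho)u)=\bigl(b(\rho)-\rho b'(\rho)\bigr)\Div u
\end{equation}
holds in $Q_\infty$ with initial value $b(\rho_0)$.

(iii) If $0\leq\psi\in C_c^\infty([0,\infty))$, then
\begin{equation}\label{eq:energy}
-\int_0^\infty E\psi'\,dt+\int_0^\infty\mathcal D\psi\,dt\leq E_0\psi(0),
\end{equation}
where
\[
E=\int_\T\Bigl(\frac{\rho|u|^2}2+\frac{\rho^\gamma}{\gamma-1}\Bigr)dx,\qquad
\mathcal D=\int_\T\bigl(\mu|\nabla u|^2+(\lambda+\mu)|\Div u|^2\bigr)dx.
\]
\end{definition}

\begin{theorem}[Hong--Peng--Zhu]\label{thm:main}
Let $\gamma>4/3$. For all viscosities as in \eqref{eq:stress} and all data as in \eqref{eq:data}, there is a global finite-energy renormalized weak solution of \eqref{eq:cns}.
\end{theorem}

\begin{remark}
The further properties recorded in \cite{HPZ} follow from the definition. The equations bound $\partial_t\rho$ and $\partial_tm$ in $L^2(0,T;H^{-3})$. Hence $\rho$ and $m$ are weakly continuous in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$, and they attain their initial values. Test functions independent of $x$ give conservation of mass and momentum. Finally, \eqref{eq:energy} gives $E(t)+\int_0^t\mathcal D\leq E_0$ for almost every $t$, and then for every $t$, since $E$ is weakly lower semicontinuous in $(\rho,m)$.
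\end{remark}

\subsection{Proof strategy}

We start from the classical weak solutions with an artificial pressure. These are quoted here, whereas \cite{HPZ} reconstructs them in an appendix, and we claim no simplification of that step. The restriction on $\gamma$ arises only when the artificial pressure is removed. We carry out this limit in full, in three parts.

\subsubsection{From barycentric transport to an envelope}
The key estimate of \cite{HPZ} is $\int_{\{\rho>R\}}P\leq CR^{-1/6}$. We keep two ideas from its proof. First, a Hessian with $0\preceq H\preceq K\Id$ satisfies $|H|^2\leq K\tr H$, so its $L^2$ norm is of order $K^{1/2}$. Second, no determinant bound is needed where the cap $K$ is attained.

To produce such a Hessian, we take Serre's space--time potential and replace it by its least majorant that is $K$-semiconcave in $x$. This majorant is still convex in $(t,x)$. Where the two functions touch, the determinant can only increase, and elsewhere the cap is attained. Convexity in $(t,x)$ gives the inertial terms a pointwise sign. This replaces the Hilbert-space optimization, the exact-marginal representation, the restricted area formula and the time regularity of the optimizer in \cite{HPZ}. The envelope itself and its properties are classical; compare \cite{KK,LL,Oberman}.

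\subsubsection{The effective viscous flux}
Lions' flux identity amounts to the weak convergence $\rho_nu_n\cdot Z_n\wto0$, where $Z_n$ is the material derivative of a test field that tends to zero uniformly. The continuity equation gives $\rho_nZ_n\wto0$ at once. The factor $u_n$ can be replaced by $u$, because convergence of the kinetic energy makes $\rho_n|u_n-u|^2$ small. The same expansion of a square is used in \cite{LZ} to prove uniform integrability.

\subsubsection{Strong convergence of the density}
We combine Lions' use of a concave power of the density \cite{Lions} (see also \cite{JZ}) with Feireisl's truncations \cite{Feireisl}. The flux identity bounds the oscillation of the truncated pressure in $L^2$. This is a variant of Feireisl's oscillation estimate, and for linear pressure it is the variance bound in \cite{Yu}. It controls the only unsigned term in the $L^2$ balance for $\min\{\rho_n,k\}^{1/2}$. We therefore need neither Young measures nor logarithmic entropies, and we do not have to show in advance that the limit is renormalized.

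\medskip
Section~\ref{sec:approx} introduces the approximations, states the two main estimates and lists the classical tools. Section~\ref{sec:pressure} proves the pressure estimate, and Section~\ref{sec:limit} passes to the limit.

\section{Approximate Solutions and Main Estimates}\label{sec:approx}

We write $L^aL^b$ for $L^a(0,T;L^b(\T))$, and similarly for other spaces. Constants may depend on $T$, $\gamma$, the viscosities and the data, but never on $n$.

\begin{lemma}[Lions; Feireisl--Novotn\'y--Petzeltov\'a]\label{lem:classical}
Let $\gamma>1$, let $\beta>\gamma$ be sufficiently large, and let $e>0$. For data satisfying \eqref{eq:data} with $\rho_0\in L^\infty$, system \eqref{eq:cns}--\eqref{eq:stress} with $P=\rho^\gamma+e\rho^\beta$ has a solution in the sense of Definition~\ref{def:solution}, where $\frac e{\beta-1}\int_\T\rho^\beta$ is added to $E$ and $\frac e{\beta-1}\int_\T\rho_0^\beta$ to $E_0$.
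\end{lemma}

This is the classical existence theorem for an increasing pressure with large growth exponent $\beta$; the lower-order exponent $\gamma$ plays no role in it. See \cite[Theorem~7.2 and Section~7.5]{Lions} and \cite[Sections~2--3]{FNP}. The construction is written out on the torus in \cite[Section~2]{BFHZ}, where one takes the noise to be zero.

From now on $\gamma>4/3$. We assume $\int_\T\rho_0>0$, since otherwise $(0,0)$ is a solution. Fix $\beta$, and let $(\rho_n,u_n)$ be given by Lemma~\ref{lem:classical} with
\[
(\rho_{0n},m_{0n})=\ind_{\{\rho_0\leq n\}}(\rho_0,m_0),\qquad e_n=n^{-\beta-1}.
\]
These data converge to $(\rho_0,m_0)$ in $L^1$, and their energies converge to $E_0$. After discarding finitely many $n$, the conserved masses are bounded below by a positive constant. Put
\[
m_n=\rho_nu_n,\qquad d_n=\Div u_n,\qquad P_n=\rho_n^\gamma+e_n\rho_n^\beta.
\]
Since $\lambda+\mu>0$, the energy inequality gives
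\begin{equation}\label{eq:budget}
\bigl\|\rho_n+\rho_n|u_n|^2+P_n\bigr\|_{L^\infty L^1}+\|u_n\|_{L^2H^1}\leq C.
\end{equation}
Here the spatial mean $\bar u_n$ is controlled by the Poincar\'e--Sobolev inequality and
$|\bar u_n|\int_\T\rho_n\leq\|m_n\|_1+\|\rho_n\|_{6/5}\|u_n-\bar u_n\|_6$.

The theorem rests on the next two propositions. The first uses no constitutive law for $P$ or $S$.

\begin{proposition}\label{prop:tail}
Let $\rho,P\geq0$, $u$ and $S$ satisfy \eqref{eq:cns} in distributions on $Q_T$, with
\[
\bigl\|\rho+\rho|u|^2+P\bigr\|_{L^\infty L^1}+\|S\|_{L^2(Q_T)}\leq E_*.
\]
Then
\begin{equation}\label{eq:tail}
\int_{Q_T\cap\{\rho>R\}}P\leq C(E_*,T)\,R^{-1/6}\qquad\text{for all }R\geq1.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:limit}
There are a subsequence and a pair $(\rho,u)$ such that, for every finite $T$, we have $u_n\wto u$ in $L^2H^1$ and

\textup{(i)} $m_n\wto\rho u$ and $m_n\otimes u_n\wto\rho u\otimes u$ weakly in $L^1(Q_T)$;

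\textup{(ii)} $\rho_n\to\rho$ in $L^\gamma(Q_T)$ and $e_n\rho_n^\beta\to0$ in $L^1(Q_T)$.
\end{proposition}

Let $\Delta^{-1}$ be the periodic inverse Laplacian, set equal to zero on constants. We use the Sobolev and Rellich embeddings, the Calder\'on--Zygmund bound for $\nabla\Delta^{-1}:L^a\to W^{1,a}$ with $1<a<\infty$, and four other standard facts.

\smallskip
\noindent\textbf{(A)} \emph{Alexandrov's theorem} \cite[Sections~6.3--6.4]{EG}. A convex function $\Phi:\R^4\to\R$ has a second-order Taylor expansion at almost every point. Its pointwise Hessian $D^2\Phi\succeq0$ is the density of the absolutely continuous part of its distributional Hessian. In particular, the Hessians of the mollifications of $\Phi$ converge to $D^2\Phi$ almost everywhere. Second derivatives of convex functions are meant in this pointwise sense below.

\smallskip
\noindent\textbf{(B)} \emph{The Brenier--McCann theorem} \cite{Brenier}, \cite[Theorem~4.4]{McCann}. Let $0\leq f\in L^1(\R^4)$ have bounded support, and let $B$ be a compact box with $|B|=\int f>0$. There is a convex $\Psi:\R^4\to\R$ with $\nabla\Psi\in B$ almost everywhere and $\det D^2\Psi=f$ almost everywhere on $\{f>0\}$. It is the potential transporting $f$ to $\ind_B$, extended to $\R^4$ as a supremum of affine functions with slopes in $B$.

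\smallskip
\noindent\textbf{(C)} \emph{The Aubin--Lions lemma} \cite[Corollary~4]{Simon}. Let $X\Subset Y\hookrightarrow Z$ be Banach spaces. If $f_n$ is bounded in $L^2X$ and $\partial_tf_n$ in $L^2Z$, then $f_n$ is relatively compact in $L^2Y$. If $f_n$ is also bounded in $L^\infty X$, it is relatively compact in $C([0,T];Y)$.

\smallskip
\noindent\textbf{(D)} \emph{The DiPerna--Lions chain rule.} Let $v\in L^\infty(Q_T)$, $u\in L^2H^1$ and $h\in L^2(Q_T)$. If $\partial_tv+\Div(vu)=h$ with initial value $v_0\in L^\infty$, then
\[
\partial_tv^2+\Div(v^2u)=2vh-v^2\Div u
\]
with initial value $v_0^2$. To see this, mollify in $x$ and multiply by twice the mollification $v_\delta$. The error $\Div(v_\delta u)-\Div(vu)_\delta$ tends to zero in $L^1$ by \cite[Lemma~II.1]{DL}.

\section{Semiconcave Envelope and Pressure Estimate}\label{sec:pressure}

In this section $D^2$ is the Hessian in $(t,x)\in\R\times\R^3$, $D_x^2$ is its spatial block, and $\Delta_x=\tr D_x^2$.

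\subsection{A Convex Function with Bounded Spatial Hessian}

\begin{lemma}\label{lem:envelope}
Let $0\leq f\in L^1(\R\times\R^3)$ have bounded support, let $L=\int f>0$, and let $K>0$. There is a convex function $\Phi$ on $\R\times\R^3$ such that

\textup{(a)} $|\partial_t\Phi|\leq L$ and $|\nabla_x\Phi|\leq\sqrt3$ almost everywhere;

\textup{(b)} $x\mapsto\Phi(t,x)-\frac K2|x|^2$ is concave for every $t$;

\textup{(c)} at almost every point, $\det D^2\Phi\geq f$ or $\Delta_x\Phi\geq K$.
\end{lemma}

\begin{proof}
\emph{Step 1: The envelope.}
Let $\Psi$ be given by (B) with $B=[0,L]\times[0,1]^3$. It satisfies (a), and $\det D^2\Psi\geq f$ almost everywhere. Define
\[
\Phi(t,x)=\sup\sum_i\alpha_i\Bigl(\Psi(t,x+y_i)-\frac K2|y_i|^2\Bigr),
\]
the supremum being over finite families $\alpha_i\geq0$, $y_i\in\R^3$ with $\sum\alpha_i=1$ and $\sum\alpha_iy_i=0$. The Lipschitz bound in $x$ gives $\Psi\leq\Phi\leq\Psi+3/(2K)$. Each function under the supremum is convex in $(t,x)$ and obeys the Lipschitz bounds (a), so the same is true of $\Phi$.

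For fixed $t$, put
\[
F(x)=\Psi(t,x)-\tfrac K2|x|^2,\qquad \widehat F(x)=\Phi(t,x)-\tfrac K2|x|^2.
\]
Since $\sum\alpha_i|x+y_i|^2=|x|^2+\sum\alpha_i|y_i|^2$, we have $\widehat F(x)=\sup\sum\alpha_iF(x+y_i)$. Thus $\widehat F$ is the least concave majorant of $F$. This proves (b).

\medskip\noindent\emph{Step 2: The alternative.}
Let $(t,x)$ be a point where $\Phi$ and $\Psi$ have second-order expansions and $\det D^2\Psi\geq f$. If $\Phi=\Psi$ at this point, then $\Phi-\Psi$ has a minimum there. Hence $D^2\Phi\succeq D^2\Psi\succeq0$, and $\det D^2\Phi\geq f$.

It remains to exclude that $\Phi>\Psi$ and $\Delta_x\Phi<K$ at $(t,x)$. In that case $D^2_x\widehat F(x)$ is negative definite, because $D_x^2\Phi\succeq0$. Let $\ell$ be the affine function tangent to $\widehat F$ at $x$, so that $\ell(x)=\widehat F(x)>F(x)$. By continuity of $F$ and the expansion of $\widehat F$, there are a small ball $B'$ centered at $x$ and $\varepsilon>0$ with
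\[
F\leq\ell-\varepsilon\ \text{ in }B',\qquad \widehat F\leq\ell-\varepsilon\ \text{ on }\partial B'.
\]
The function $\widehat F-\ell$ is concave and vanishes at $x$, so $F\leq\widehat F\leq\ell-\varepsilon$ outside $B'$. Thus $\ell-\varepsilon$ is a concave majorant of $F$ that is smaller than $\widehat F$ at $x$, a contradiction.
\end{proof}

\subsection{Pressure Estimate}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Extend all fields periodically in $x$, and set
\[
U=\bigl((0,T)\times[0,1]^3\bigr)\cap\{\rho>R\},\qquad J=\int_UP,\qquad L=R^{1/6}\geq1.
\]
We must show $JL\leq C$, and may assume $J>0$. Let $\Phi$ be given by Lemma~\ref{lem:envelope} with
\[
f=\frac LJ\,P\,\ind_U,\qquad K=L^2.
\]
We estimate the integral of $\M:D^2\Phi$ over $U$ from both sides, where
\[
\M=\begin{pmatrix}\rho&m^{\mathsf T}\\ m&\rho u\otimes u+P\Id\end{pmatrix}
=\rho\binom1u\otimes\binom1u+P\begin{pmatrix}0&0\\0&\Id\end{pmatrix}.
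\]
Note that $\M\succeq0$, $\det\M=\rho P^3$ and $\|\M\|_{L^\infty L^1}\leq C$.

\medskip\noindent\emph{Step 1: Upper bound.}
Fix $0\leq\chi\in C_c^\infty(\R^3)$ with $\chi=1$ on $[0,1]^3$. Let $\zeta=\eta(t)\chi(x)$, where $\eta\in C_c^\infty(0,T)$, $0\leq\eta\leq1$ and $\|\eta'\|_1\leq2$. The space--time mollification $\Phi_\delta$ is smooth and convex, satisfies (a), and has $0\preceq D_x^2\Phi_\delta\preceq L^2\Id$. Test the mass equation with $\zeta\partial_t\Phi_\delta$ and the momentum equation with $\zeta\nabla_x\Phi_\delta$. The sum is
\begin{align*}
\int\zeta\,\M:D^2\Phi_\delta
={}&\int\zeta\,S:D_x^2\Phi_\delta+\int S:(\nabla_x\Phi_\delta\otimes\nabla_x\zeta)\\
&-\int\M:(\nabla_{t,x}\Phi_\delta\otimes\nabla_{t,x}\zeta).
\end{align*}
By (a), the last two terms are bounded by $CL$. So is the first, by Cauchy--Schwarz and
\[
\int\zeta|D_x^2\Phi_\delta|^2\leq L^2\int\zeta\,\Delta_x\Phi_\delta
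=-L^2\int\nabla_x\zeta\cdot\nabla_x\Phi_\delta\leq CL^2.
\]
Since $\M:D^2\Phi_\delta\geq0$, we may let $\delta\to0$ and then $\eta\to1$, using (A) and Fatou's lemma. This gives
\begin{equation}\label{eq:upper}
\int_U\M:D^2\Phi\leq CL.
\end{equation}

\medskip\noindent\emph{Step 2: Lower bound.}
Where $\Delta_x\Phi\geq L^2$, the second formula for $\M$ gives $\M:D^2\Phi\geq PL^2$. At points of $U$ where $\det D^2\Phi\geq f$, apply the arithmetic--geometric mean inequality to the eigenvalues of $\M^{1/2}D^2\Phi\,\M^{1/2}$. As $\rho>L^6$ on $U$,
\[
\M:D^2\Phi\geq4(\rho P^3f)^{1/4}\geq P\,(L^7/J)^{1/4}.
\]
By (c) and \eqref{eq:upper}, $J\min\{L^2,(L^7/J)^{1/4}\}\leq CL$. Equivalently,
\[
\min\bigl\{JL,(JL)^{3/4}\bigr\}\leq C,
\]
which bounds $JL$.
\end{proof}

\section{Effective Viscous Flux and Nonlinear Convergence}\label{sec:limit}

By a diagonal argument it suffices to prove Proposition~\ref{prop:limit} for one fixed $T$. Unlabeled integrals and norms in this section are over $Q_T$.

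Since $\gamma>4/3$, we can choose $q$ with $\max\{3/2,\gamma\}<q<\gamma+1/6$. Proposition~\ref{prop:tail} and \eqref{eq:budget} give, for $R\geq1$,
\[
|\{\rho_n>R\}|\leq CR^{-\gamma-1/6},\qquad \int e_n\rho_n^\beta\leq Te_nR^\beta+CR^{-1/6}.
\]
Consequently,
\begin{equation}\label{eq:gain}
\|\rho_n\|_q\leq C,\qquad \|e_n\rho_n^\beta\|_1\to0.
\end{equation}
Thus $\sqrt{\rho_n}$ is bounded in $L^3L^{2q}$, while $\sqrt{\rho_n}$ and $\sqrt{\rho_n}\,u_n$ are bounded in $L^\infty L^2$. By H\"older's inequality,
\begin{equation}\label{eq:momentum}
\|\rho_n\|_{L^3L^p}+\|m_n\|_{L^3L^p}\leq C,\qquad \frac1p=\frac12+\frac1{2q}<\frac56.
\end{equation}
Fix $s\in(2,6)$ with $1/p+1/s<1$, and define $r>1$ by $1/r=\max\{5/6,\,1/p+1/s\}$. Then
\begin{equation}\label{eq:holder}
\bigl\|(\rho_n+|m_n|)\,Z\bigr\|_r\leq C\|Z\|_{L^2L^s}\qquad\text{for all }Z\in L^2L^s.
\end{equation}
Pass to a subsequence with $\rho_n\wto\rho$ in $L^q(Q_T)$ and $u_n\wto u$ in $L^2H^1$.

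\begin{lemma}\label{lem:product}
If $f_n\wto f$ in $L^2L^p$ and $\partial_tf_n$ is bounded in $L^2H^{-3}$, then $f_nu_n\to fu$ in distributions.
\end{lemma}

\begin{proof}
Since $p>6/5$, we have $L^p\Subset H^{-1}$. By (C), $f_n\to f$ in $L^2H^{-1}$, and this pairs with the weak convergence of $u_n$ in $L^2H^1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit} (i)]
The equations, \eqref{eq:budget} and the embedding $H^3\subset W^{1,\infty}$ bound $\partial_t\rho_n$ and $\partial_tm_n$ in $L^2H^{-3}$. In view of \eqref{eq:momentum}, Lemma~\ref{lem:product} applies first to $\rho_n$ and gives $m_n\wto\rho u$ in $L^3L^p$. It then applies to $m_n$ and gives $m_n\otimes u_n\to\rho u\otimes u$ in distributions. By \eqref{eq:holder}, this convergence holds weakly in $L^r(Q_T)$.
\end{proof}

For $N>0$ let $G_N=Q_T\cap\{|u|\leq N\}$. Part (i) implies
\begin{equation}\label{eq:velocity}
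\int_{G_N}\rho_n|u_n-u|^2=\int_{G_N}\bigl(\rho_n|u_n|^2-2m_n\cdot u+\rho_n|u|^2\bigr)\longrightarrow0.
\end{equation}
This takes the place of the commutator in the proof of the flux identity.

\begin{lemma}[Effective viscous flux]\label{lem:flux}
Suppose that $\partial_tg_n+\Div(g_nu_n)=h_n$, where $g_n\wto g$ weakly-$*$ in $L^\infty(Q_T)$ and $h_n\wto h$ in $L^2(Q_T)$. Then $g_nu_n\wto gu$ in $L^2(Q_T)$, and
\begin{equation}\label{eq:flux}
\int\phi\,(\rho_n^\gamma-\nu d_n)(g_n-g)\longrightarrow0\qquad\text{for all }\phi\in L^\infty(Q_T).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:product}, and it gives $\partial_tg+\Div(gu)=h$. By \eqref{eq:gain}, $\rho_n^\gamma-\nu d_n$ is bounded in $L^a(Q_T)$ for some $a>1$. It is therefore enough to prove \eqref{eq:flux} for $\phi\in C_c^\infty(Q_T)$.

\medskip\noindent\emph{Step 1: The test field.}
Set
\[
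V_n=\nabla\Delta^{-1}(g_n-g),\qquad c_n(t)=\int_\T(g_n-g)\,dx,
\]
so that $\Div V_n=g_n-g-c_n$ and $\curl V_n=0$. The fields $V_n$ are bounded in $L^\infty W^{1,a}$ for every finite $a$, and
\[
\partial_tV_n=\nabla\Delta^{-1}\bigl[h_n-h-\Div(g_nu_n-gu)\bigr]
\]
is bounded in $L^2L^6$. Hence
\[
Z_n:=\partial_tV_n+(u_n\cdot\nabla)V_n
\]
is bounded in $L^2L^s$. By \eqref{eq:holder}, both $\rho_nZ_n$ and $m_n\cdot Z_n$ are bounded in $L^r(Q_T)$. Since $V_n\wto0$ and $W^{1,6}\Subset C(\T)$, (C) shows that $V_n\to0$ uniformly. Likewise $c_n\to0$ uniformly, because $c_n\wto0$ in $H^1(0,T)$.

For fixed $n$, the field $\phi V_n$ is an admissible test in the momentum equation, and its components are admissible in the mass equation. Indeed, under mollification its time derivative converges in $L^2L^6$, and $\rho_n,m_n\in L^2L^{6/5}$. Its gradient converges in $L^a(Q_T)$ for all finite $a$, and $m_n$, $m_n\otimes u_n$, $S(u_n)$ lie in $L^r(Q_T)$. Its divergence converges boundedly almost everywhere, and $P_n\in L^1(Q_T)$.

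\medskip\noindent\emph{Step 2: The inertial term.}
The mass equation gives
\[
\int\phi\,\rho_nZ_n=-\int(\rho_n\partial_t\phi+m_n\cdot\nabla\phi)V_n\longrightarrow0.
\]
As $\phi$ is arbitrary, $\rho_nZ_n\wto0$ in $L^r(Q_T)$. Now write
\[
\int\phi\,m_n\cdot Z_n=\int_{G_N}\phi u\cdot\rho_nZ_n
+\int_{G_N}\phi\rho_n(u_n-u)\cdot Z_n+\int_{Q_T\setminus G_N}\phi\,m_n\cdot Z_n.
\]
For fixed $N$ the first term tends to zero, since $u$ is bounded on $G_N$. By \eqref{eq:velocity} and Cauchy--Schwarz, $\rho_n(u_n-u)\to0$ in $L^1(G_N)$, while $Z_n$ is bounded in $L^1$. The second integrand therefore tends to zero in measure. It is bounded in $L^r(G_N)$, so its integral tends to zero. The third term is at most $C|Q_T\setminus G_N|^{1-1/r}$ in absolute value. Letting $n\to\infty$ and then $N\to\infty$, we obtain
\begin{equation}\label{eq:inertia}
\int\phi\,m_n\cdot Z_n\longrightarrow0.
\end{equation}

\medskip\noindent\emph{Step 3: Momentum testing.}
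Test the momentum equation with $\phi V_n$, using $\Div S(u_n)=\nu\nabla d_n-\mu\curl\curl u_n$ and $\curl V_n=0$. By \eqref{eq:budget}, every term in which a derivative falls on $\phi$ is $O(\|V_n\|_\infty)$. Hence
\[
\int\phi\,m_n\cdot Z_n+\int\phi\,(P_n-\nu d_n)(g_n-g-c_n)\longrightarrow0.
\]
Since $c_n\to0$ uniformly and $P_n-\rho_n^\gamma\to0$ in $L^1$, \eqref{eq:flux} follows from \eqref{eq:inertia}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit} (ii)]
By \eqref{eq:gain} and $q>\gamma$, it suffices to prove $\rho_n\to\rho$ in $L^1(Q_T)$. Put $\Lambda=\sup_n\|d_n\|_2$.

\medskip\noindent\emph{Step 1: Truncated powers.}
For $k\in\mathbb N$ let $T_k(z)=\min\{z,k\}$ and $I_n=\ind_{\{\rho_n\geq k\}}$. For every $\theta>0$,
\begin{equation}\label{eq:powers}
\partial_tT_k(\rho_n)^\theta+\Div\bigl(T_k(\rho_n)^\theta u_n\bigr)=(1-\theta+\theta I_n)\,T_k(\rho_n)^\theta d_n
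\end{equation}
holds with initial value $T_k(\rho_{0n})^\theta$. This follows from \eqref{eq:renorm} by dominated convergence, on taking $b_j(z)=\int_0^z\theta y^{\theta-1}\chi_j(y)\,dy$ with $\chi_j\in C_c(0,k)$ and $0\leq\chi_j\uparrow\ind_{(0,k)}$. Set
\[
v_n=T_k(\rho_n)^{1/2},\qquad w_n=T_k(\rho_n)^\gamma.
\]
Pass to a subsequence along which, for every $k$, these have weak-$*$ limits $v$ and $w$, and the right-hand sides of their equations converge weakly in $L^2$. Then Lemma~\ref{lem:flux} applies to $v_n$ and to $w_n$. Note that $0\leq v\leq\sqrt k$ and $0\leq w\leq k^\gamma$. Below, $o(1)$ refers to $n\to\infty$ with $k$ fixed.

\medskip\noindent\emph{Step 2: Two consequences of the flux identity.}
Let $\psi(t)=T-t$. Since $v=T_k(v^2)^{1/2}$, monotonicity gives $(v_n-v)(\rho_n^\gamma-v^{2\gamma})\geq0$. By \eqref{eq:flux} with $\phi=\psi v$,
\begin{equation}\label{eq:sign}
\nu\int\psi v(v_n-v)d_n=\int\psi v(v_n-v)(\rho_n^\gamma-v^{2\gamma})+o(1)\geq o(1).
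\end{equation}

Next, $(w_n-w)^2\leq(\rho_n^\gamma-w)(w_n-w)$, because at each point either $\rho_n^\gamma=w_n$ or $\rho_n^\gamma>w_n=k^\gamma\geq w$. By \eqref{eq:flux} with $\phi=1$,
\[
\|w_n-w\|_2^2\leq\nu\int d_n(w_n-w)+o(1)\leq\nu\Lambda\|w_n-w\|_2+o(1).
\]
Thus $\limsup_n\|w_n-w\|_2\leq\nu\Lambda$. The inequality $w_n\leq k^{\gamma-1/2}v_n$ passes to the weak limits. On $\{\rho_n\geq k\}$ we therefore have $w_n-w\geq k^{\gamma-1/2}(\sqrt k-v)\geq0$, and so
\begin{equation}\label{eq:error}
\limsup_n\bigl\|\sqrt k\,(\sqrt k-v)I_n\bigr\|_2\leq\nu\Lambda\,k^{1-\gamma}.
\end{equation}

\medskip\noindent\emph{Step 3: The $L^2$ balance.}
For $\theta=1/2$, the right-hand side of \eqref{eq:powers} is $h_n=\frac12(v_n+\sqrt k\,I_n)d_n$. Let $h$ be its weak limit. Since $v_nu_n\wto vu$ in $L^2(Q_T)$, we have $\partial_tv+\Div(vu)=h$ with initial value $T_k(\rho_0)^{1/2}$, and (D) gives an equation for $v^2$. Test this equation, and \eqref{eq:powers} for $\theta=1$, with $\psi$. This is allowed because $\psi(T)=0$, and it yields
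\begin{align*}
\int v^2&=T\int_\T T_k(\rho_0)\,dx+\int\psi\,(2vh-v^2\Div u),\\
\int v_n^2&=T\int_\T T_k(\rho_{0n})\,dx+\int\psi\,kI_nd_n.
\end{align*}
Subtract, and use $v_n\wto v$, $h_n\wto h$, $d_n\wto\Div u$ and $\rho_{0n}\to\rho_0$:
\begin{align*}
\|v_n-v\|_2^2&=\int\psi\,(kI_nd_n-2vh_n+v^2d_n)+o(1)\\
&=\int\psi\sqrt k\,(\sqrt k-v)I_nd_n-\int\psi v(v_n-v)d_n+o(1).
\end{align*}
By \eqref{eq:sign} and \eqref{eq:error},
\[
\limsup_n\|v_n-v\|_2^2\leq T\nu\Lambda^2k^{1-\gamma}.
\]
Moreover, $\|\sqrt{\rho_n}-v_n\|_2^2\leq\int\rho_nI_n\leq Ck^{1-\gamma}$ by \eqref{eq:budget}. Hence
\[
\limsup_{n,j\to\infty}\bigl\|\sqrt{\rho_n}-\sqrt{\rho_j}\bigr\|_2\leq Ck^{(1-\gamma)/2},
\]
with $C$ independent of $k$. Letting $k\to\infty$ shows that $\sqrt{\rho_n}$ is a Cauchy sequence in $L^2(Q_T)$. So $\rho_n$ converges in $L^1(Q_T)$, necessarily to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
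Let $(\rho,u)$ be the limit in Proposition~\ref{prop:limit}. That proposition and the $L^1$ convergence of the data allow us to pass to the limit in every term of the mass and momentum equations, including the initial terms.

For $b$ as in Definition~\ref{def:solution}, the functions $b(z)$ and $zb'(z)$ are bounded and continuous. Thus $b(\rho_n)\to b(\rho)$ and $\rho_nb'(\rho_n)\to\rho b'(\rho)$ in $L^2(Q_T)$, and $b(\rho_{0n})\to b(\rho_0)$ in $L^1(\T)$. Together with $u_n\wto u$ in $L^2H^1$, this gives \eqref{eq:renorm} with its initial value.

Finally, Proposition~\ref{prop:limit} shows that the approximate energies converge to $E$ weakly in $L^1(0,T)$. The initial energies converge to $E_0$, and $\int\mathcal D\psi\,dt$ is weakly lower semicontinuous for $\psi\geq0$. This proves \eqref{eq:energy}. In particular $E\leq E_0$ almost everywhere, so $\rho\in L^\infty L^\gamma$ and $\sqrt\rho\,u\in L^\infty L^2$.
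\end{proof}

\begin{thebibliography}{99}

\bibitem{BFHZ} D. Breit, E. Feireisl, M. Hofmanov\'a and E. Zatorska, Compressible Navier--Stokes system with transport noise, \emph{SIAM J. Math. Anal.} 54 (2022), 4465--4494.

\bibitem{Brenier} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Feireisl} E. Feireisl, On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable, \emph{Comment. Math. Univ. Carolin.} 42 (2001), 83--98.

\bibitem{FNP} E. Feireisl, A. Novotn\'y and H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

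\bibitem{HPZ} G. Hong, H. Peng and C. Zhu, Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$, arXiv:2611.25843 (2026).

\bibitem{JZ} S. Jiang and P. Zhang, On spherically symmetric solutions of the compressible isentropic Navier--Stokes equations, \emph{Comm. Math. Phys.} 215 (2001), 559--581.

\bibitem{KK} B. Kirchheim and J. Kristensen, Differentiability of convex envelopes, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 333 (2001), 725--728.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986), 257--266.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol.~2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LZ} Y. Liu and P. Zhang, Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations, arXiv:2611.27830 (2026).

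\bibitem{McCann} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{Oberman} A. M. Oberman, The convex envelope is the solution of a nonlinear obstacle problem, \emph{Proc. Amer. Math. Soc.} 135 (2007), 1689--1694.

\bibitem{PW} P. I. Plotnikov and W. Weigant, Isothermal Navier--Stokes equations and Radon transform, \emph{SIAM J. Math. Anal.} 47 (2015), 626--653.

\bibitem{Serre} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 35 (2018), 1209--1234.

\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat. Pura Appl.} 146 (1987), 65--96.

\bibitem{Yu} C. Yu, Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier--Stokes, arXiv:2610.12387 (2026).

\end{thebibliography}

\end{document}
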